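\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),nosep}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dgl}{\mathcal{D}^{\mathrm{gl}}}
\newcommand{\Rgl}{\mathcal{R}^{\mathrm{gl}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\bcrk}{bcrk}
\DeclareMathOperator{\smrk}{smrk}
\DeclareMathOperator{\tw}{tw}

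\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}

\title{Twisted powers via Newton's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flavi, Jelisiejew and Micha{\l}ek on
the ranks of twisted powers of forms with an encompassing dehomogenization.
Taylor's formula expresses the twisted power through multiplication in a
symmetric power of the apolar algebra, and Newton's identities then give the
ranks of all its catalecticants. The same computation recovers their results on
smoothability and their general bound for the border rank, and it explains the
twist.
\end{abstract}

\maketitle

\section{Introduction}

Smoothable algebras and forms of known border rank are both hard to come by.
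Flavi, Jelisiejew and Micha{\l}ek~\cite{FJM25} showed that infinite families of
each can be produced by taking symmetric powers. This article gives a short,
self-contained proof of their main theorem on ranks, Theorem~\ref{thm:main}
below, and of the two theorems that accompany it. The ground field $\K$ is
algebraically closed of characteristic zero, and algebras are commutative and
unital. The numbering of results in~\cite{FJM25} is that of the arXiv version.

\subsection{Smoothability}

For a finite algebra $A$, let $S^dA=(A^{\otimes d})^{\Sigma_d}$ be the algebra
of symmetric tensors. Write $\Ap(f)$ for the apolar algebra of a nonzero
polynomial $f$.

\begin{teo}[{\cite[Theorem~1.1]{FJM25}}]\label{thm:smooth}
Let $d\geq 1$.
\begin{enumerate}
\item If a finite algebra $A$ is smoothable, then so is $S^dA$.
\item If $\dim\Ap(f)=\ell$ and $\dim\Ap(f^d)=\binom{\ell+d-1}{d}$, then
$\Ap(f^d)\simeq S^d\Ap(f)$. Hence $\Ap(f^d)$ is smoothable whenever $\Ap(f)$ is.
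\end{enumerate}
\end{teo}

\subsection{Ranks of twisted powers}

The \emph{twist} $\tw(H)$ of a form $H\in\K[x_0,\dots,x_n]$ is obtained by
replacing $x_0^j$ with $x_0^j/j!$ in each monomial of $H$. A polynomial $f$ is
\emph{encompassing} if every nonzero element of the space spanned by its partial
derivatives of all orders, $f$ included, has a nonzero term of degree at most
one.

\begin{teo}[{\cite[Theorem~1.8]{FJM25}}]\label{thm:main}
Let $F\in\K[x_0,\dots,x_n]$ be a concise form and put $f=F|_{x_0=1}$. Suppose
that $f$ is encompassing and $\Ap(f)$ is smoothable. Then for all $d\geq1$:
\begin{enumerate}
\item the middle catalecticant rank, border cactus rank, cactus rank, border
rank and smoothable rank of $\tw(F^d)$ are all equal to $\binom{n+d}{d}$;
\item the scheme $\Spec\Ap(f^d)$, embedded in the standard affine chart of
$\mathbb{P}^n$, is smoothable and apolar to $\tw(F^d)$.
\end{enumerate}
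\end{teo}

If $f$ is not encompassing, an upper bound survives.

\begin{teo}[{\cite[Theorem~1.11]{FJM25}}]\label{thm:extension}
Let $F\in\K[x_0,\dots,x_k]$ be a concise form and put $f=F|_{x_0=1}$. Suppose
that $\Ap(f)$ is smoothable of dimension $n+1$. Then there is a form
$G\in\K[x_0,\dots,x_n]$ satisfying the hypotheses of Theorem~\ref{thm:main},
with $G|_{x_{k+1}=\dots=x_n=0}=F$ and $\Ap(G|_{x_0=1})\simeq\Ap(f)$. In
particular, $\brk\tw(F^d)\leq\binom{n+d}{d}$ for all $d\geq1$.
\end{teo}

In~\cite{FJM25} the dimension in this statement is printed as $n$. It has to be
$n+1$ for $G$ to have $n+1$ variables, see Lemma~\ref{lem:enc}. The bound above
implies the printed one.

Our proof of Theorem~\ref{thm:main} takes place in the algebra $B=S^d\Ap(f)$.
Taylor's formula gives elements $b_1,\dots,b_n\in B$ and a linear functional
$\eps_d$ on $B$ such that
\begin{equation}\label{eq:key}
\tw(F^d)=\frac{1}{m!}\,\eps_d\bigl((x_0+x_1b_1+\dots+x_nb_n)^m\bigr),
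\qquad m=d\deg F.
\end{equation}
Averaging over $\Sigma_d$ shows that the pairing $\eps_d(uv)$ on $B$ is perfect.
Newton's identities show that polynomials of degree at most $d$ in the $b_i$
fill $B$. So the middle catalecticant of~\eqref{eq:key} has rank $\dim B$, while
$\Spec B$ is an apolar scheme of that same degree.

\subsection{Earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. It develops a duality between lowest and top degree forms, proves that the
partials of $f$ are homogeneously algebraically independent, and excludes
operators of low order from $\Ann(f^d)$ by computing modulo powers of $f$ in
adapted coordinates \cite[Lemmas~2.15, 4.2, 4.3 and Proposition~4.4]{FJM25}.
It then identifies $\Ap(f^d)$ with $B$ by comparing both with the apolar algebra
of a product of $d$ copies of $f$ in disjoint variables \cite[\S3]{FJM25}.
A separate computation, going back to~\cite{BR13} and
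\cite[Corollary~4]{BJMR18}, shows that $\Spec\Ap(f^d)$ is apolar to the twist.
Here these steps are replaced by Lemmas~\ref{lem:enc} and~\ref{lem:sym} and one
identity between exponentials. We also obtain the rank of every catalecticant,
see~\eqref{eq:allranks}, and an answer to the request in~\cite[\S1.2]{FJM25} for
a conceptual reason for the twist, see~\S\ref{ssec:twist}.

From~\cite{FJM25} we keep the criterion in Lemma~\ref{lem:enc}, the elements
$b_i$, the smoothing of $S^dA$, and the form $G$. We prove everything that we
use about them. The other ingredients are also known individually. Aramova and
Avramov~\cite{AA82} determined when $S^dA$ is a Frobenius algebra. The
generation of symmetric tensors by power sums is classical, see
\cite[\S7.1]{Ryd07}. Exponentials in local algebras are used in~\cite{HT99}, and
their role in apolarity is developed in~\cite{Mou18}. Forms such
as~\eqref{eq:key} are restrictions of the evaluation tensors of Gorenstein
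algebras studied in~\cite{HMV20,JJ26,FOS26,BJR26}. Our contribution is the
observation that these ingredients, with the degree bound contained in Newton's
identities, suffice for the whole theorem.

\section{Preliminaries}

This section fixes the notation and recalls the general facts about ranks that
we need.

\subsection{Apolarity}\label{ssec:apolarity}

Put
\[
\cR=\K[x_1,\dots,x_n],\quad \cD=\K[\alpha_1,\dots,\alpha_n],\quad
\Rgl=\cR[x_0],\quad \Dgl=\cD[\alpha_0],
\]
where $\alpha_i$ acts as $\partial/\partial x_i$. The action is denoted by
$\circ$. A polynomial is \emph{concise} if no nonzero linear form in the dual
variables annihilates it.

For $0\neq f\in\cR$, let $\Ann(f)\subset\cD$ be its annihilator and
$A=\Ap(f)=\cD/\Ann(f)$. The classes $a_i\in A$ of the $\alpha_i$ are nilpotent
and generate the maximal ideal $\mm$ of $A$. Define $\eps\colon A\to\K$ by
$\eps(u)=(u\circ f)(0)$. Functionals and the action $\circ$ are extended
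linearly to polynomials and power series with coefficients in an algebra.
Taylor's formula reads
\begin{equation}\label{eq:taylor}
u\circ f=\eps\bigl(u\exp(x_1a_1+\dots+x_na_n)\bigr)\qquad\text{for }u\in A.
\end{equation}
Call a functional $\eta$ on a finite algebra \emph{nondegenerate} if the pairing
$(u,v)\mapsto\eta(uv)$ is perfect. The functional $\eps$ is nondegenerate:
if $\eps(uA)=0$, then $u\circ f=0$ by~\eqref{eq:taylor}, so $u=0$.

\begin{lem}\label{lem:enc}
The polynomial $f$ is encompassing if and only if $1,a_1,\dots,a_n$ span $A$.
If $f$ is the dehomogenization of a concise form $F$, these elements are
linearly independent.
\end{lem}

\begin{proof}
By~\eqref{eq:taylor}, the part of $u\circ f$ of degree at most one is
$\eps(u)+\sum_i\eps(ua_i)x_i$. So $f$ is encompassing exactly when no nonzero
$u$ is orthogonal to $1,a_1,\dots,a_n$, that is, when they span $A$. A linear
form in $\alpha_1,\dots,\alpha_n$ that annihilates $f$ also annihilates $F$.
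So if $F$ is concise, the $a_i\in\mm$ are independent, and $1\notin\mm$.
\end{proof}

\subsection{Smoothability}

An algebra $A$ of dimension $\ell$ is \emph{smoothable} if it has a
\emph{smoothing}: a $\K[\![t]\!]$-algebra $\cA$, free of rank $\ell$ as a
module, with $\cA/t\cA\simeq A$ and with smooth generic fiber. The last
condition means that $\cA\otimes\Omega\simeq\Omega^\ell$ as algebras, where
$\Omega$ is an algebraic closure of $\K(\!(t)\!)$. For any embedding
$\Spec A\subset\mathbb{A}^n$, smoothability is equivalent to $\Spec A$ being a
flat limit of reduced subschemes \cite[Lemma~4.1]{CEVV09}.

\subsection{Ranks of forms}

Let $H\in\Rgl$ be a form of degree $m$. Its $i$-th \emph{catalecticant}
$\Cat_i(H)$ is the bilinear form
\[
\Dgl_i\times\Dgl_{m-i}\to\K,\qquad(\Theta,\Psi)\mapsto(\Theta\Psi)\circ H.
\]
Its left kernel is $\Ann(H)_i$. The \emph{middle} catalecticant is the one with
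$i=\lfloor m/2\rfloor$.

A finite scheme $Z\subset\mathbb{P}^n=\Proj\Dgl$ is \emph{apolar} to $H$ if
$I(Z)\subseteq\Ann(H)$. The least degree of an apolar scheme is the
\emph{cactus rank} $\crk H$. Allowing only smoothable schemes gives the
\emph{smoothable rank} $\smrk H$, and allowing only reduced ones gives the
\emph{Waring rank}. The \emph{border rank} $\brk H$ is the least $r$ such that
$H$ lies in the closure of the forms of Waring rank at most $r$. The
\emph{border cactus rank} $\bcrk H$ is defined likewise from the cactus rank.
Every form satisfies the standard inequalities
\begin{equation}\label{eq:chain}
\rk\Cat_i(H)\ \leq\ \bcrk H\ \leq\ \crk H,\ \brk H\ \leq\ \smrk H.
\end{equation}
The first holds because an apolar scheme $Z$ gives
$\rk\Cat_i(H)\leq\dim(\Dgl/I(Z))_i\leq\deg Z$, and an upper bound on the rank of
a matrix is a closed condition. The inequality $\brk H\leq\smrk H$ holds because
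the linear span of a flat limit lies in the limit of the spans, see
\cite[Remark~2.7]{BBM14}. The others follow from the definitions.

\section{Symmetric powers of apolar algebras}

Fix $d\geq1$. We first treat an arbitrary finite algebra $A$ and then specialize
to $A=\Ap(f)$. For $a\in A$, let $a^{(j)}\in A^{\otimes d}$ be the tensor with
$a$ in position $j$ and $1$ elsewhere, and put
\[
p(a)=a^{(1)}+\dots+a^{(d)}\in S^dA.
\]
For a functional $\eps$ on $A$, let $\eps_d$ be the restriction of
$\eps^{\otimes d}$ to $S^dA$.

\begin{lem}\label{lem:sym}
Let $A$ be a finite algebra.
\begin{enumerate}
\item If $\eps$ is nondegenerate on $A$, then $\eps_d$ is nondegenerate on $S^dA$.
\item If $1,a_1,\dots,a_n$ span $A$, then every element of $S^dA$ is a
polynomial of degree at most $d$ in $p(a_1),\dots,p(a_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A tensor product of perfect pairings is perfect. So for $0\neq u\in S^dA$
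there is $v\in A^{\otimes d}$ with $\eps^{\otimes d}(uv)\neq0$. As $u$ and
$\eps^{\otimes d}$ are invariant, we may replace $v$ by its average over
$\Sigma_d$.

(2) By polarization, $S^dA$ is spanned by the tensors
$a^{\otimes d}=a^{(1)}\cdots a^{(d)}$. Newton's identities express this product
as a polynomial of degree at most $d$ in the power sums
$p(a),p(a^2),\dots,p(a^d)$. Since $p$ is linear, each of these is a linear
combination of $p(1)=d$ and $p(a_1),\dots,p(a_n)$.
\end{proof}

Now let $A=\Ap(f)$, with $a_i$ and $\eps$ as in~\S\ref{ssec:apolarity}. Put
$B=S^dA$ and $b_i=p(a_i)$, and let $\varphi\colon\cD\to B$ be the homomorphism
with $\varphi(\alpha_i)=b_i$. The exponential turns sums into products, so
$\exp(\sum_i x_ib_i)=\prod_j\exp(\sum_i x_ia_i^{(j)})$. Applying
$\eps^{\otimes d}$ and using~\eqref{eq:taylor}, we get
\begin{equation}\label{eq:power}
f^d=\eps_d\bigl(\exp(x_1b_1+\dots+x_nb_n)\bigr).
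\end{equation}

\begin{prop}\label{prop:apolar}
We have $\ker\varphi\subseteq\Ann(f^d)$, with equality if $\varphi$ is
surjective. If $f$ is encompassing, then $\varphi(\cD_{\leq d})=B$, and so
$\Ap(f^d)\simeq B$.
\end{prop}

\begin{proof}
Differentiating~\eqref{eq:power} gives
$\sigma\circ f^d=\eps_d\bigl(\varphi(\sigma)\exp(\sum_ix_ib_i)\bigr)$. Thus
$\sigma$ annihilates $f^d$ exactly when $\varphi(\sigma)$ is orthogonal to all
monomials in the $b_i$, that is, to $\varphi(\cD)$. The first assertion follows
from Lemma~\ref{lem:sym}(1). The second follows from Lemmas~\ref{lem:enc}
and~\ref{lem:sym}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
(1) Let $\cA$ be a smoothing of $A$, of rank $\ell$, and form $S^d\cA$ over
$\K[\![t]\!]$. A basis of $\cA$ induces a basis of $\cA^{\otimes d}$ which is
permuted by $\Sigma_d$. The orbit sums form a basis of the invariants, also
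after any base change. Hence $S^d\cA$ is free, its special fiber is $S^dA$, and
$S^d\cA\otimes\Omega\simeq S^d(\Omega^\ell)$. The last algebra consists of all
$\Omega$-valued functions on the finite set $\{1,\dots,\ell\}^d/\Sigma_d$, so
$S^d\cA$ is a smoothing.

(2) Proposition~\ref{prop:apolar} gives a surjection $\varphi(\cD)\to\Ap(f^d)$
from a subalgebra of $B$. By hypothesis $\dim\Ap(f^d)=\dim B$, so
$\Ap(f^d)\simeq\varphi(\cD)=B$.
\end{proof}

\section{Twisted powers}

In this section we pass from polynomials to forms. If $H\in\Rgl$ is a form of
degree $m$ and $h=H|_{x_0=1}$ has homogeneous parts $h_j$, then
$\tw(H)=\sum_j h_j\,x_0^{m-j}/(m-j)!$. In other words,
\begin{equation}\label{eq:twist}
\tw(H)\ \text{ is the part of degree $m$ of }\ \exp(x_0)\,h.
\end{equation}
Multiplying~\eqref{eq:power} by $\exp(x_0)$ and taking the part of degree
$m=d\deg F$ now proves~\eqref{eq:key} for every nonzero form $F$.

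\subsection{Encompassing dehomogenizations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\deg F\leq 1$, conciseness forces $n=0$ and the theorem is trivial. So let
$\deg F\geq2$, which gives $m\geq 2d$. By Lemma~\ref{lem:enc} we have
$\dim A=n+1$, hence $\dim B=\binom{n+d}{d}$. By Proposition~\ref{prop:apolar}
and Theorem~\ref{thm:smooth}(1), the scheme
\[
Z=\Spec\Ap(f^d)=\Spec(\cD/\ker\varphi)\simeq\Spec B
\]
is smoothable of degree $\binom{n+d}{d}$. We embed it in the chart
$\Spec\cD=\{\alpha_0\neq0\}$ of $\mathbb{P}^n$.

Extend $\varphi$ to $\Dgl$ by $\varphi(\alpha_0)=1$. Then $I(Z)$ is spanned by
the forms in the kernel of this extension, and
$\varphi(\Dgl_i)=\varphi(\cD_{\leq i})$. Differentiating~\eqref{eq:key} $m$
times, we obtain
\begin{equation}\label{eq:cat}
(\Theta\Psi)\circ\tw(F^d)=\eps_d\bigl(\varphi(\Theta)\varphi(\Psi)\bigr)
\qquad\text{for }\Theta\in\Dgl_i,\ \Psi\in\Dgl_{m-i}.
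\end{equation}
Therefore every form in $I(Z)$ of degree at most $m$ annihilates $\tw(F^d)$, and
forms of higher degree do so trivially. This proves~(2) and shows that
$\smrk\tw(F^d)\leq\dim B$.

For $i=\lfloor m/2\rfloor$, both $i$ and $m-i$ are at least $d$. By
Proposition~\ref{prop:apolar}, the map $\varphi$ sends both $\Dgl_i$ and
$\Dgl_{m-i}$ onto $B$. Since $\eps_d$ is nondegenerate, the bilinear
form~\eqref{eq:cat} has rank $\dim B$. Now~(1) follows from~\eqref{eq:chain}.
\end{proof}

The other catalecticants come at no extra cost. The surjection
$\cD_{\leq d}\to B$ is bijective, as the dimensions agree. For $i\leq m/2$ we
have $\varphi(\Dgl_{m-i})=B$, so~\eqref{eq:cat} has rank
$\dim\varphi(\cD_{\leq i})$. By symmetry,
\begin{equation}\label{eq:allranks}
\rk\Cat_i\bigl(\tw(F^d)\bigr)=\binom{n+\min(i,\,m-i,\,d)}{n}
\qquad\text{for }0\leq i\leq m.
\end{equation}

\subsection{Arbitrary dehomogenizations}

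\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $e=\deg F$ and $A=\Ap(f)$. If $e=1$, then $k=n=0$ and we take $G=F$. Let
$e\geq2$. By Lemma~\ref{lem:enc} we can complete $a_1,\dots,a_k$ to a basis
$a_1,\dots,a_n$ of $\mm$. Put
\[
g=\eps\bigl(\exp(x_1a_1+\dots+x_na_n)\bigr),\qquad
G=x_0^e\,g(x_1/x_0,\dots,x_n/x_0).
\]
As $\mm^{e+1}=0$, we have $\deg g\leq e$, so $G$ is a form. It restricts to $F$
by~\eqref{eq:taylor}. An operator $\sigma$ annihilates $g$ exactly when
$\sigma(a_1,\dots,a_n)$ is orthogonal to $A$, that is, when it is zero. Hence
$\Ap(g)\simeq A$ via $\alpha_i\mapsto a_i$. So $g$ is concise, and it is
encompassing by Lemma~\ref{lem:enc}.

Suppose that a nonzero linear form annihilates $G$. Since $g$ is concise, we may
scale it to be $\alpha_0+\sum_{i\geq1}c_i\alpha_i$. Then $G$ is invariant under
translation by $(1,c)$, so $g(x+c)=G(0,x)$ is a nonzero form of degree $e\geq2$.
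But $g(x+c)$ lies in $\cD\circ g$ by Taylor's formula, and $g$ is encompassing.
This contradiction shows that $G$ is concise.

Finally, $\tw(F^d)$ is a restriction of $\tw(G^d)$, so its border rank is at
most $\brk\tw(G^d)=\binom{n+d}{d}$.
\end{proof}

\subsection{Why the twist appears}\label{ssec:twist}

By~\eqref{eq:twist}, the twist is the homogenization that sends the exponential
$\exp(\lambda)$ of a linear form to the power $(x_0+\lambda)^m/m!$. Products of
exponentials are again exponentials, whereas products of powers of linear forms
are in general not powers. If $f$ is a coefficientwise limit of linear
combinations of $r$ exponentials, the multinomial theorem writes $f^d$ as a limit
of linear combinations of $\binom{r+d-1}{d}$ exponentials. The form which
inherits this decomposition is $\tw(F^d)$.

\begin{exam}
Let $F=x_0x_2+x_1^2$ and $\lambda_\pm=\pm tx_1+t^2x_2/2$. Then
\[
f=x_2+x_1^2=\lim_{t\to0}t^{-2}\bigl(\exp(\lambda_+)+\exp(\lambda_-)-2\bigr).
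\]
Raising this to the power $d$ and applying~\eqref{eq:twist} gives
\[
\tw(F^d)=\lim_{t\to0}\frac{1}{(2d)!\,t^{2d}}\sum_{i+j+k=d}
\frac{d!\,(-2)^k}{i!\,j!\,k!}\,\bigl(x_0+i\lambda_++j\lambda_-\bigr)^{2d}.
\]
The sum has $\binom{d+2}{2}$ terms, which is the least possible by
Theorem~\ref{thm:main}.
\end{exam}

\end{document}
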